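\documentclass[12pt,oneside]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\MZ{{\mathbb{Z}}}
\def\MQ{{\mathbb{Q}}}
\def\CQ{{\overline{\mathbb{Q}}}}
\def\NP{{\mathbf{NP}}}
\def\CJ{{\mathcal J}}
\def\CT{{\mathcal T}}
\def\ovx{{\overline{x}}}
\def\ovy{{\overline{y}}}
\DeclareMathOperator{\size}{size}

\title{The Diophantine problem for algebraic equations with exponents: a proof by counting carries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mandel and Ushakov proved that solvability in integers is $\NP$-complete for equations $q_1\alpha^{x_1}+\dots+q_k\alpha^{x_k}=b$ with algebraic constants and for systems of such equations, and that the solution sets are semilinear. We give a short elementary proof. The carries that arise when a solution is substituted into an equation are integer vectors of polynomial bit length, however large the solution may be. Together with the pigeonhole principle and Horner's rule, this replaces the gap theorem for lacunary polynomials and the lower bound for heights on which that theorem depends.
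\end{abstract}

\maketitle

\section{Introduction}

The \emph{Diophantine problem} for a class of equations is to recognize the members of the class that can be solved in integers. Once the problem is known to be decidable, one asks how hard it is and what the solution sets look like. This paper concerns systems of \emph{algebraic equations with exponents}
\begin{equation}\label{eq:system}
q_{i1}\alpha_i^{x_1}+\dots+q_{ik}\alpha_i^{x_k}=b_i
\qquad (i=1,\dots,s),
\end{equation}
where $\alpha_i\in\CQ\setminus\{0,1\}$ and $q_{ij},b_i\in\MQ(\alpha_i)$, and the unknowns $x_j$ range over $\MZ$. The bases $\alpha_i$ belong to the input in the \emph{uniform} problem, and are chosen once and for all in the \emph{fixed base} problem. Coefficients from a finite extension of $\MQ(\alpha_i)$, given by their coordinates over $\MQ(\alpha_i)$, are also covered: one writes a separate equation for each coordinate.

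\subsection{Encoding the input}

As in \cite{MU}, a base $\alpha$ of degree $d$ is given by the $d+1$ coefficients of its minimal polynomial $p\in\MZ[X]$, which we take to be primitive. (Irreducibility can be checked in polynomial time \cite{LLL}.) An element of $\MQ(\alpha)$ is stored as its coordinate vector in the basis $1,\alpha,\dots,\alpha^{d-1}$, with fractions reduced and integers in binary. We write $\size(E)$ for the total bit length of a system $E$. A single addition, multiplication or division in $\MQ(\alpha)$ takes time polynomial in the lengths of $p$ and the operands; a division amounts to solving a linear system over $\MQ$.

\subsection{Main results}

Following \cite{MU}, call a subset of $\MZ^k$ \emph{semilinear} if it is a union of finitely many cosets of subgroups. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Mandel and Ushakov \cite{MU}]\label{th:main}
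\leavevmode
\begin{enumerate}[\rm(a)]
\item For each fixed $\alpha\in\CQ\setminus\{0,1\}$, the Diophantine problem for one equation with base $\alpha$ is $\NP$-hard.
\item The uniform Diophantine problem for systems \eqref{eq:system} is in $\NP$.
\item Every system \eqref{eq:system} has a semilinear solution set.
\end{enumerate}
In particular, the uniform and fixed base problems are $\NP$-complete, both for single equations and for systems.
\end{theorem}

It is also asserted in \cite[Corollary 7.2]{MU} that systems with a bounded number of unknowns can be solved in polynomial time. We recover this when boundedly many of the bases are roots of unity, which includes the fixed base problem. Some such restriction is necessary unless $\mathbf P=\NP$, since the uniform problem turns out to be $\NP$-hard with six unknowns. We do not reprove the explicit bounds on the exponents obtained in \cite[Section 3]{MU}, which Theorem~\ref{th:main} does not need.

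\subsection{Related results and applications}

Equations with exponents arise in the study of quadratic equations over Baumslag--Solitar groups \cite{MU2}. For the base $2$, membership in $\NP$ is known for a much richer class of constraints \cite{CMS}.

Both halves of the $\NP$-completeness proof in \cite{MU} rest on Lenstra's gap theorem \cite{Lenstra}, which in turn uses the product formula and a lower bound of Dobrowolski type for heights \cite{Dobrowolski,Voutier}. Certificates are checked by a root test for sparse polynomials \cite{Lenstra,GLZ} that is built on the same theorem. The upper bound is reached in stages: first for one equation, then for systems, and finally for systems that involve roots of unity. Our proof of Theorem~\ref{th:main} uses none of these results, and it obtains the upper bound for all systems at once, with no case distinction on the bases.

Several ingredients are borrowed. Bounding the conjugates of a carry in order to confine it to a finite set is the standard way to build an automaton for the representations of zero in an algebraic base; see Frougny \cite{Frougny} and Akiyama, Thuswaldner and Za\"imi \cite{ATZ}. Those constructions exclude conjugates on the unit circle. Here such conjugates are harmless, because the number of terms is bounded. Lenstra's proof likewise plays the two halves of a vanishing sum against each other. The two reductions in Section~\ref{se:lower} are those of \cite{MU}, with shorter proofs. The passage to homogeneous systems and the idea of translating groups of unknowns also come from \cite{MU}.

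\subsection{Outline and general approach}

In Section~\ref{se:carries} we bound the carries of a solution, using only Gauss's lemma and Cramer's rule. Counting carries gives a bound on gaps that is exponential in the size of the system, whereas Lenstra's is polynomial. The point of this paper is that the crude bound is enough. In the hardness proof (Section~\ref{se:lower}) the base is fixed and the data are unary, so the bound becomes polynomial. For membership in $\NP$ (Section~\ref{se:upper}) the exponents can be written in binary, and substituting a \emph{true} solution is fast, because the intermediate results are essentially carries and their quotients. Section~\ref{se:structure} describes the solution set and completes the proof of Theorem~\ref{th:main}. Section~\ref{se:param} is a supplement on systems with few unknowns.

\section{Carries and gaps of a solution}\label{se:carries}

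Put $q_{i0}=-b_i$, introduce an unknown $x_0$, and clear denominators. In polynomial time this turns \eqref{eq:system} into a system
\begin{equation}\label{eq:hom}
\sum_{j=0}^k q_{ij}\alpha_i^{x_j}=0\qquad(i=1,\dots,s),
\end{equation}
where $q_{ij}=f_{ij}(\alpha_i)$ with $f_{ij}\in\MZ[X]$ of degree less than $d_i=\deg\alpha_i$. The solutions of \eqref{eq:system} are the solutions of \eqref{eq:hom} with $x_0=0$. Adding the same integer to all unknowns preserves \eqref{eq:hom}, so the two systems are either both solvable or both unsolvable.

\subsection{Carries}

Consider one equation of \eqref{eq:hom} and drop the index $i$. For $\ovx=(x_0,\dots,x_k)\in\MZ^{k+1}$ and $t\in\MZ$, the \emph{carry} of $\ovx$ at $t$ is
$$
c(t)=\sum_{j:\,x_j\ge t}q_j\alpha^{x_j-t}.
$$
Write $\|f\|$ for the sum of the absolute values of the coefficients of a polynomial $f$, and set
$$
H=\|p\|,\qquad L=\|f_0\|+\dots+\|f_k\|,\qquad M=d!\,H^{d^2}L.
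$$

\begin{lemma}\label{le:carry}
If $\ovx$ satisfies the equation, then the coordinates of every carry $c(t)$ are integers of absolute value at most $M$.
\end{lemma}

\begin{proof}
The Laurent polynomials
$$
U=\sum_{x_j\ge t}f_j(X)X^{x_j-t},\qquad
V=-\sum_{x_j<t}f_j(X)X^{x_j-t}
$$
both take the value $c(t)$ at $\alpha$. By Gauss's lemma, $U-V=p\,(Q_++Q_-)$ with $Q_+\in\MZ[X]$ and $Q_-\in X^{-1}\MZ[X^{-1}]$. Put
$$
R=U-pQ_+=V+pQ_-.
$$
The first expression has no negative exponents, and the second has no exponents greater than $d-1$. Hence $R=r_0+\dots+r_{d-1}X^{d-1}$ with $r_\nu\in\MZ$. Since $R(\alpha)=c(t)$, the $r_\nu$ are the coordinates of $c(t)$.

Let $\beta$ be any complex root of $p$. Then $0<|\beta|\le H$ and $R(\beta)=U(\beta)=V(\beta)$. Using $U$ if $|\beta|\le1$ and $V$ if $|\beta|>1$, we get
$$
|R(\beta)|\le\sum_j|f_j(\beta)|\le LH^{d-1}.
$$
Now regard the $d$ identities $\sum_\nu r_\nu\beta^\nu=R(\beta)$ as a linear system for the $r_\nu$. Its matrix has entries of modulus at most $H^{d-1}$. If $D$ is its determinant and $a$ is the leading coefficient of $p$, then $a^{2d-2}D^2$ is the discriminant of $p$, a nonzero integer, so $|D|\ge H^{1-d}$. Cramer's rule gives $|r_\nu|\le d!\,LH^{d(d-1)}H^{d-1}\le M$.
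\end{proof}

Restore the index $i$. If $\ovx$ solves a system $E$ of type \eqref{eq:hom}, then the tuple $(c_1(t),\dots,c_s(t))$ takes at most
\begin{equation}\label{eq:B}
B=\prod_{i=1}^s(2M_i+1)^{d_i}
\end{equation}
values as $t$ runs over $\MZ$. The number $B$ does not depend on $\ovx$, and $\log B$ is bounded by a polynomial in $\size(E)$.

\subsection{Gaps}

A \emph{gap} of $\ovx$ is a pair $u<v$ of consecutive elements of the set $\{x_0,\dots,x_k\}$. It is \emph{long} if $v-u>B$. Cutting at all long gaps divides the indices $0,\dots,k$ into \emph{clusters}. Within a cluster, the $x_j$ differ by at most $kB$.

\begin{lemma}\label{le:gap}
Let $(u,v)$ be a long gap of a solution $\ovx$ of \eqref{eq:hom}, and let $T_i=\sum_{x_j\ge v}q_{ij}\alpha_i^{x_j}$. There is an integer $e$ with $1\le e\le B$ such that $\alpha_i^eT_i=T_i$ for all $i$.
\end{lemma}

\begin{proof}
We have $T_i=\alpha_i^tc_i(t)$ for each of the $B+1$ integers $t\in[v-B,v]$. Two of them, say $t$ and $t+e$, have the same tuple of carries. Then $T_i=\alpha_i^{t+e}c_i(t)=\alpha_i^eT_i$.
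\end{proof}

\begin{corollary}\label{co:cluster}
If $J$ is a cluster of a solution $\ovx$ of \eqref{eq:hom} and $\alpha_i$ is not a root of unity, then $\sum_{j\in J}q_{ij}\alpha_i^{x_j}=0$.
\end{corollary}

\begin{proof}
The sum over all indices vanishes, and by Lemma~\ref{le:gap} so does the sum $T_i$ above each long gap. Take successive differences.
\end{proof}

\section{Complexity lower bound for a single equation}\label{se:lower}

Fix $\alpha\in\CQ\setminus\{0,1\}$. We reduce from the following question: given positive integers $m$, $\ell$ and $a_1,\dots,a_k$ with $\sum a_j=m\ell$, can the $a_j$ be split into $m$ groups of sum $\ell$? It is $\NP$-hard for $m=2$ with binary input (the partition problem). It is also $\NP$-hard for variable $m$ with unary input, since it includes the $3$-partition problem. See \cite{GJ} for both facts.

\subsection{$\alpha$ is a root of unity}

Here we take $m=2$ and binary input.

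\begin{proposition}\label{pr:torsion}
A splitting exists if and only if $\sum_ja_j\alpha^{x_j}=\ell(1+\alpha)$ is solvable.
\end{proposition}

\begin{proof}
Passing to a conjugate, assume that $\alpha=\exp(2\pi\sqrt{-1}/r)$ with $r\ge2$. The powers of $\alpha$ are the vertices of a regular polygon (a segment if $r=2$), and $[1,\alpha]$ is one of its sides. After division by $2\ell$, the equation says that the convex combination of the vertices $\alpha^{x_j}$ with positive weights $a_j/(2\ell)$ is the midpoint of that side. This happens exactly when only $1$ and $\alpha$ occur, each with total weight $1/2$.
\end{proof}

\subsection{$\alpha$ is not a root of unity}

Here the input is unary. Put $n=m\ell$. For a single equation with $2n$ coefficients, all equal to $\pm1$, formula \eqref{eq:B} gives $B=(4\,d!\,H^{d^2}n+1)^d$. Let $g=2nB$. Since $\alpha$ is fixed, $g$ is a polynomial in $n$.

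\begin{lemma}\label{le:unique}
Let $z_1,\dots,z_n$ be distinct multiples of $g$. If integers $y_1,\dots,y_n$ satisfy $\sum_j\alpha^{y_j}-\sum_j\alpha^{z_j}=0$, then they are a permutation of $z_1,\dots,z_n$.
\end{lemma}

\begin{proof}
Divide the $2n$ exponents into clusters. Exponents in one cluster differ by less than $g$, so the $z_j$ lie in $n$ different clusters. Each of these has zero sum by Corollary~\ref{co:cluster}, and therefore contains at least one of $y_1,\dots,y_n$. By counting, it contains exactly one, say $y_{j'}$. Then $\alpha^{y_{j'}}=\alpha^{z_j}$, so $y_{j'}=z_j$.
\end{proof}

Let $\Omega$ be the set of integers in $[1,m(\ell+1)]$ that are not divisible by $\ell+1$. It consists of $m$ separated runs of $\ell$ consecutive integers. Consider the equation
\begin{equation}\label{eq:tiling}
\sum_{j=1}^k\bigl(1+\alpha^g+\dots+\alpha^{(a_j-1)g}\bigr)\alpha^{x_j}
=\sum_{t\in\Omega}\alpha^{gt}.
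\end{equation}
Its constants are sums of at most $n$ powers of $\alpha$ with exponents in $[0,2ng]$, so it can be written down in polynomial time.

\begin{proposition}\label{pr:nontorsion}
A splitting exists if and only if \eqref{eq:tiling} is solvable.
\end{proposition}

\begin{proof}
Each side expands into $n$ powers of $\alpha$. By Lemma~\ref{le:unique}, the equation holds exactly when $x_j=gw_j$ for integers $w_j$ such that the intervals $\{w_j,\dots,w_j+a_j-1\}$ partition $\Omega$. An interval contained in $\Omega$ lies in a single run. Hence such $w_j$ exist exactly when the $a_j$ can be split into $m$ groups of sum $\ell$.
\end{proof}

Propositions~\ref{pr:torsion} and~\ref{pr:nontorsion} prove Theorem~\ref{th:main}(a).

\section{Complexity upper bound for systems of equations}\label{se:upper}

Let $E$ be a system of type \eqref{eq:hom} with arbitrary bases, and let $B$ be given by \eqref{eq:B}.

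\subsection{An $\NP$-certificate}

\begin{proposition}\label{pr:small}
If $E$ is solvable, then it has a solution in $\{0,\dots,kB\}^{k+1}$.
\end{proposition}

\begin{proof}
Among the solutions with $\min_jx_j=0$, choose one with $\max_jx_j$ least. Suppose it has a long gap $(u,v)$. Take $e$ from Lemma~\ref{le:gap} and subtract it from every $x_j\ge v$. This replaces each $T_i$ by $\alpha_i^{-e}T_i=T_i$, so the result is a solution. As $e<v-u$, its minimum is still $0$ and its maximum is smaller, a contradiction. So there are no long gaps, and $\max_jx_j\le kB$.
\end{proof}

\subsection{Checking the certificate}

\begin{lemma}\label{le:check}
There are a polynomial $P$ and an algorithm that decides whether a given $\ovx\in\{0,\dots,kB\}^{k+1}$ solves $E$, such that the algorithm stops within $P(\size(E))$ steps whenever the answer is yes.
\end{lemma}

\begin{proof}
Treat the equations one at a time, by Horner's rule in exact arithmetic. The carry at $\max_jx_j$ is the sum of the $q_j$ whose exponent is maximal. From there, descend through the gaps $(u,v)$ using
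$$
c(u)=\alpha^{v-u}c(v)+\sum_{x_j=u}q_j.
$$
The equation holds if and only if the carry at $\min_jx_j$ is zero. If $c(v)=0$, omit the first summand without computing $\alpha^{v-u}$. Otherwise compute $\alpha^{v-u}$ by repeated squaring, which forms only powers $\alpha^e$ with $1\le e\le v-u$. In all, this takes $O(k\log(2kB))$ field operations per equation.

Suppose that $\ovx$ is a solution. We must show that all operands have polynomial length. For the carries this is Lemma~\ref{le:carry}, and for partial sums of the $q_j$ it is clear. The powers of $\alpha$ are formed only when $c(v)\ne0$. Since $c(t)=\alpha^{v-t}c(v)$ for $u<t\le v$, we then have
\begin{equation}\label{eq:quotient}
\alpha^e=\alpha\cdot\frac{c(v-e+1)}{c(v)}\qquad(1\le e\le v-u).
\end{equation}
Thus each of these powers can be obtained from $\alpha$ and two carries by two field operations, and so it also has polynomial length.
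\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Guess $\ovx\in\{0,\dots,kB\}^{k+1}$, which takes polynomially many bits. Run the algorithm of Lemma~\ref{le:check} for $P(\size(E))$ steps, and accept if it has answered yes. Only solutions are accepted, and by Proposition~\ref{pr:small} some guess is accepted whenever $E$ is solvable.
\end{proof}

\section{Structure of the solution set}\label{se:structure}

Let $E$ be a system of type \eqref{eq:hom}. Let $N$ be the least common multiple of the orders of those bases that are roots of unity, with $N=1$ if there are none. Write $\Delta_J\in\MZ^{k+1}$ for the indicator vector of $J\subseteq\{0,\dots,k\}$. Let $\CT$ be the finite set of pairs $(\ovy,\CJ)$ in which
\begin{itemize}
\item $\ovy$ is a solution of $E$ with $0\le y_j<N+kB$ for all $j$;
\item $\CJ$ is a partition of $\{0,\dots,k\}$ such that $\sum_{j\in J}q_{ij}\alpha_i^{y_j}=0$ whenever $J\in\CJ$ and $\alpha_i$ is not a root of unity.
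\end{itemize}

\begin{proposition}\label{pr:structure}
The solution set of $E$ is
$$
\bigcup_{(\ovy,\CJ)\in\CT}\Bigl(\ovy+\sum_{J\in\CJ}N\MZ\,\Delta_J\Bigr).
$$
\end{proposition}

\begin{proof}
Adding a multiple of $N\Delta_J$ multiplies the sum over $J$ in the $i$th equation by a power of $\alpha_i^N$. This has no effect if that sum is zero or if $\alpha_i$ is a root of unity. Hence every coset in the union consists of solutions.

Conversely, let $\ovx$ be a solution and let $\CJ$ be its partition into clusters. Translate each cluster by a multiple of $N$ so that its least exponent lies in $[0,N)$, and call the result $\ovy$. By Corollary~\ref{co:cluster} and the preceding observation, no sum over a cluster changes. So $(\ovy,\CJ)\in\CT$, and $\ovx$ lies in the corresponding coset.
\end{proof}

The intersection of a coset with the subgroup $\{x_0=0\}$ is either empty or a coset. Therefore the solution set of \eqref{eq:system} is semilinear too. This proves part (c) and completes the proof of Theorem~\ref{th:main}.

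\section{Parameterized complexity of the Diophantine problem}\label{se:param}

An exhaustive search needs exponents of polynomial magnitude, and for this purpose alone we use heights. The absolute logarithmic height $h$ satisfies
$$
h(\alpha^e)=|e|\,h(\alpha),\qquad h(\gamma/\delta)\le h(\gamma)+h(\delta),\qquad
h(R(\alpha))\le\log\|R\|+h(\alpha)\deg R
$$
for nonzero $R\in\MZ[X]$. The theorem of Blanksby and Montgomery \cite{BM} implies that there is an absolute constant $\kappa>0$ such that $h(\alpha)\ge\kappa/d^3$ for every nonzero algebraic number $\alpha$ of degree $d$ that is not a root of unity.

\begin{proposition}
For fixed $k$, solvability of a system $E$ of type \eqref{eq:hom} can be decided in time polynomial in $\size(E)$ and $N$. The time is polynomial in $\size(E)$ if boundedly many of the bases are roots of unity.
\end{proposition}

\begin{proof}
Consider an equation whose base $\alpha$ is not a root of unity, and a gap $(u,v)$ of a solution with $c(v)\ne0$. By \eqref{eq:quotient} and Lemma~\ref{le:carry},
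$$
(v-u-1)\,h(\alpha)\le h(c(u+1))+h(c(v))\le2\log(dM)+2(d-1)h(\alpha).
$$
So $v-u\le2d+2\kappa^{-1}d^3\log(dM)\le G$, where $G$ is a fixed polynomial in $\size(E)$. Hence Corollary~\ref{co:cluster} remains true if we cut at all gaps longer than $G$, and Proposition~\ref{pr:structure} holds with $G$ in place of $B$. It therefore suffices to substitute all integer vectors in $[0,N+kG)^{k+1}$.

A root of unity of order $r$ has degree $d=\varphi(r)\ge\sqrt{r/2}$. Thus $N$ can be found by testing whether $\alpha_i^r=1$ for $r\le2d_i^2$. Moreover, $N\le(2\size(E)^2)^{s'}$, where $s'$ is the number of bases that are roots of unity.
\end{proof}

The proof of \cite[Corollary 7.2]{MU} uses this estimate for $N$ with the exponent $k$ in place of $s'$. The next result shows that the restriction on $s'$ cannot simply be dropped.

\begin{proposition}
The uniform Diophantine problem for systems \eqref{eq:system} with $k=6$ is $\NP$-hard.
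\end{proposition}

\begin{proof}
We reduce from graph $3$-colorability \cite{GJ}. Assign the successive primes $11,13,17,\dots$ to the vertices. Let $n_v$ be the prime assigned to $v$, and let $\zeta_v$ be a primitive $n_v$th root of unity. For each edge $vw$, write the following equation with base $\zeta_v\zeta_w$:
$$
\sum_{j=1}^6(\zeta_v\zeta_w)^{x_j}=\sum_{a,b\in\{0,1,2\},\ a\ne b}\zeta_v^a\zeta_w^b.
$$
The primes have polynomial magnitude and each term on the right is a power of the base, so the system can be computed in polynomial time.

Given a proper coloring $\chi$ with colors $0,1,2$, let $\pi_1,\dots,\pi_6$ be the permutations of the colors. By the Chinese remainder theorem there are integers $x_j$ with $x_j\equiv\pi_j(\chi(v))\pmod{n_v}$ for all $v$, and they form a solution.

Conversely, take a solution and an edge $vw$. Any $n_v-1$ distinct powers of $\zeta_v$ form a basis of $\MQ(\zeta_v)$ over $\MQ$, and likewise for $w$. The products of the elements of two such bases form a basis of $\MQ(\zeta_v\zeta_w)$. At most nine powers of $\zeta_v$ and nine of $\zeta_w$ occur in the equation, so all its terms belong to one such basis. Hence $\zeta_v^{x_1}\zeta_w^{x_1}$ is one of the terms on the right. It follows that $v\mapsto x_1\bmod n_v$ is a proper $3$-coloring of the non-isolated vertices.
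\end{proof}

\end{document}
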